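# A geometric Satake equivalence for the two dimensional local field Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group, and let $\mathcal Gr^{(2)}_G$ be the quotient of $G(\!(x)\!)(\!(y)\!)$ by the points of $G$ in the rank two valuation ring. It is partitioned into layers indexed by dominant coweights $\lambda$. We prove that equivariant perverse sheaves on the layer $\lambda$ are representations of a fibre product $\check P_\lambda\times_{\check M_\lambda}\check P_\lambda$ of parabolic subgroups of the Langlands dual group. These equivalences assemble into a monoidal equivalence for convolution. The coefficients may be $\ell$-adic or modular.

## Introduction

Maffei, Melani and Vezzosi [MMV] study several two-variable analogues of the affine Grassmannian. Following a suggestion of S. Raskin, they single out one of them as a possible home for a two dimensional geometric Satake equivalence. We prove such an equivalence for every connected reductive group.

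Let $G$ be connected reductive over an algebraically closed field $k$, with maximal torus $T$ and coweight lattice $\Lambda$. Let $E$ be a finite extension of $\mathbb F_\ell$ or $\mathbb Q_\ell$, with $\ell$ invertible in $k$, and let $\check G$ be the split dual group over $E$. Put $LG(R)=G(R(\!(x)\!))$, $JG(R)=G(R[\![x]\!])$ and $\mathcal Gr=LG/JG$. The classical theory [MV] says the following.

1. The $JG$-orbits on $\mathcal Gr$ are indexed by dominant coweights $\mu$, and have dimension $\langle2\rho,\mu\rangle$.
2. Equivariant perverse sheaves on $\mathcal Gr$, under convolution, form the category $\mathrm{Rep}(\check G)$.

In two variables, put $\mathcal O''(R)=R[\![x]\!]+yR(\!(x)\!)[\![y]\!]$ and
$$LLG(R)=G\big(R(\!(x)\!)(\!(y)\!)\big),\qquad LJG(R)=G\big(R(\!(x)\!)[\![y]\!]\big),\qquad G^{(2)}(R)=G(\mathcal O''(R)).$$
The *two dimensional local field Grassmannian* is $\mathcal Gr^{(2)}_G=LLG/G^{(2)}$. For a torus it is $\Lambda\times\Lambda$ up to nilpotents [MMV, Remark 1.16], so the dual group is $\check T\times\check T$. To our knowledge no other case was understood.

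We begin with (1). A dominant coweight $\lambda$ determines a parabolic subgroup $P_\lambda=M_\lambda U_\lambda$. The $G^{(2)}$-orbits are those of the points $y^\lambda x^\mu$, with $\lambda$ dominant for $G$ and $\mu$ dominant for $M_\lambda$. The tangent space $\bigoplus_{\alpha>0}\mathcal O''/\alpha(y^\lambda x^\mu)$ of such an orbit has length $(\langle2\rho,\lambda\rangle,\langle2\rho,\mu\rangle)$ in the value group $\mathbb Z^2$.

The first coordinate stands for an infinite dimension. We therefore fix $\lambda$, work on the *layer*
$$\mathcal Gr^{(2)}_\lambda=LJG\,y^\lambda\,LJG/G^{(2)},$$
and use $\langle2\rho,\mu\rangle$ as the dimension of an orbit. Let $\mathrm{Sat}_\lambda$ be the resulting category of $G^{(2)}$-equivariant perverse sheaves, with $\mu$ bounded above on the support (Definition 1.3, Theorem 2.4). Put $\mathrm{Sat}^{(2)}_G=\bigoplus_\lambda\mathrm{Sat}_\lambda$. For sheaves on the layers $\lambda$ and $\lambda'$, let $F*F'$ be their convolution in $LLG$, taken over the layer $\lambda+\lambda'$, and set $F\star F'={}^pH^0(F*F')$.

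On the dual side, let $\check P_\lambda=\check M_\lambda\check U_\lambda\subset\check G$ be the negative parabolic subgroup attached to $\lambda$, and put
$$\check G_\lambda=\check P_\lambda\times_{\check M_\lambda}\check P_\lambda\subset\check G\times\check G .$$
The map $\check G_\lambda\times_{\check G}\check G_{\lambda'}\to\check G_{\lambda+\lambda'}$, $(p_1,p_2,p_3)\mapsto(p_1,p_3)$, is surjective with kernel $\check U_\lambda\cap\check U_{\lambda'}$. So the coinvariants
$$V\star V'=(V\otimes V')_{\check U_\lambda\cap\check U_{\lambda'}}$$
define a product of representations. We write $\widehat{\mathrm{Rep}}$ for representations with finite dimensional weight spaces and weights bounded above (§3.1). Our extension of (2) is the following.

**Theorem A.** (see Theorem 4.4) *For every connected reductive group $G$ there is a monoidal equivalence*
$$\big(\mathrm{Sat}^{(2)}_G,\star\big)\simeq\Big(\bigoplus_\lambda\widehat{\mathrm{Rep}}(\check G_\lambda),\star\Big).$$
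*The objects of finite length in $\mathrm{Sat}_\lambda$ form the Tannakian category $\mathrm{Rep}(\check G_\lambda)$. The simple objects of $\mathrm{Sat}^{(2)}_G$ are indexed by the $G^{(2)}$-orbits.*

The layer $\lambda=0$ gives the classical equivalence, and a torus gives $\mathrm{Rep}(\check T\times\check T)$. No representability of $\mathcal Gr^{(2)}_G$ is needed.

For the proof, we turn sheaves on a layer into integral kernels on $\mathcal Gr\times\mathcal Gr$. Through the weight functors, a kernel acts on representations of the dual Borel subgroup. Representations of $\check G_\lambda$ act on the same category, and this action is fully faithful. Convolution becomes composition of functors on both sides.

Let $\Delta_{\lambda,\mu}$ be the *standard sheaf* of an orbit, that is, ${}^pH^0$ of the extension by zero of $E[\langle2\rho,\mu\rangle]$. These sheaves multiply as if $y$ were a very high power of $x$.

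**Theorem B.** (see Theorem 4.5) *There is an exact faithful monoidal functor $\big(\bigoplus_\lambda\widehat{\mathrm{Rep}}(\check P_\lambda),\otimes\big)\to\mathrm{Sat}^{(2)}_G$ taking parabolic Verma modules to standard sheaves. If $E$ has characteristic zero, then*
$$\Delta_{\lambda,\mu}\star\Delta_{\lambda',\mu'}\simeq\bigoplus_\nu\Delta_{\lambda+\lambda',\nu}^{\oplus c_\nu},\qquad c_\nu=\lim_{n\to\infty}\big[V_{n\lambda+\mu}\otimes V_{n\lambda'+\mu'}:V_{n(\lambda+\lambda')+\nu}\big],$$
*where $V_\gamma$ is the simple $\check G$-module of highest weight $\gamma$.*

One feature of the classical theory does not survive.

**Corollary C.** (see Corollary 4.6) *The category $(\mathrm{Sat}^{(2)}_G,\star)$ admits a braiding if and only if $G$ is a torus.*

**Future directions.** Our category is a direct sum over layers. We do not describe how complexes on different layers glue, nor the negative perverse cohomology of $F*F'$. For $G=GL_n$ and minuscule $\lambda$, the group $\check G_\lambda$ is the automorphism group of a bundle $\mathcal O(1)^d\oplus\mathcal O^{n-d}$ on $\mathbb P^1$. This suggests that the gluing involves the stack of $\check G$-bundles on $\mathbb P^1$. We also expect the tensor product of $\mathrm{Rep}(\check G_\lambda)$ to come from fusion along $y=0$.

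**Related works.** Hecke algebras over two dimensional local fields are studied in [Ka, GK, KL, BK]. Retaining only the layer $\lambda+\lambda'$ in a convolution is the counterpart of a result of [BK]: their Hecke operators for $\lambda$ and $\lambda'$ multiply to the one for $\lambda+\lambda'$. Bouthier and Vasserot [BV] prove a Satake equivalence of abelian categories for a different quotient, the affine Grassmannian of a loop group.

Semi-infinite sheaves on a single copy of $\mathcal Gr$ are studied in [Ga, DL, ADR, RS], and our t-structure is a relative of Gaitsgory's. For D-modules, their derived category is described in [CR, C+]. An abelian equivalence with $\mathrm{Rep}(\check P)$ for general coefficients is announced in [RS]. Kernels equivariant for two opposite unipotent loop groups appear in L. Chen's work [Ch]. We do not use these results. Proposition 4.2 is a variant of a theorem of Finkelberg, Krylov and Mirković [FKM], and the idea of acting on the Satake fibre functor is theirs. Our use of extremal vectors comes from the Drinfeld–Plücker formalism, as in [Ga].

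## 1. The layers and their convolution

### 1.1. Preliminaries

Fix opposite Borel subgroups containing $T$, with unipotent radicals $N^\pm$. Let $\le$ be the dominance order on $\Lambda$. A subset of $\Lambda$ is *bounded* if it lies in a finite union of sets $\{\nu:\nu\le\mu\}$. For a standard Levi subgroup $M$ we view $\mathcal Gr_M$ inside $\mathcal Gr$. The symbols $\le$ and $\rho$ always refer to $G$.

#### 1.1.1. Sheaves

For a prestack $\mathcal Y$, let $D(\mathcal Y)$ be the limit, under $*$-pullback, of the stable $\infty$-categories $D^b_c(S,E)$ over the affine schemes $S\to\mathcal Y$ of finite type over $k$. It is unchanged by étale sheafification of $\mathcal Y$. Equivariant complexes are the objects of $D(H\backslash\mathcal Y)=\lim_nD(H^n\times\mathcal Y)$.

The *support* of a complex is the set of closed points where its stalk is nonzero. For $Z$ locally closed, $E_Z$ is the constant sheaf extended by zero, and $F_Z=F\otimes E_Z$. All infinite sums, limits and colimits of sheaves below stabilize on each test scheme. We use $f_!$ only when the support is of finite type over the base, so base change and the projection formula apply.

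Call a presheaf $\mathcal K$ *contractible* if some map $\mathbb A^1\times\mathcal K\to\mathcal K$ is the identity at $1$ and constant at $0$.

**Lemma 1.1.** *If $\mathcal K$ is contractible, then $D(\mathcal Y)\to D(\mathcal Y\times\mathcal K)$ is fully faithful. If moreover $\mathcal K$ is a normal subgroup of $H$ acting trivially on $\mathcal Y$, then $D((H/\mathcal K)\backslash\mathcal Y)\simeq D(H\backslash\mathcal Y)$.*

*Proof.* The functor $\mathcal K\mapsto R\mathrm{Hom}_{\mathcal Y\times\mathcal K}(F,F')$ is $\mathbb A^1$-invariant, which gives the first claim. Over a test scheme, $H^n\times\mathcal Y\to(H/\mathcal K)^n\times\mathcal Y$ is a projection with fibre $\mathcal K^n$. So pullback is fully faithful for all $n$ and an equivalence for $n=0$. It is therefore an equivalence on the limits. ∎

#### 1.1.2. Semi-infinite orbits

Put $S^\pm_\nu=LN^\pm x^\nu\subset\mathcal Gr$, and define $s^\pm(g)$ by $g\in S^\pm_{s^\pm(g)}$. Let $\mathcal Gr^\gamma=JG\,x^\gamma$ for $\gamma$ dominant. We use the following standard facts [MV, BFGM, HR], for $G$ and its Levi subgroups.

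- **(G1)** We have $\overline{S^+_\nu}=\bigcup_{\nu'\le\nu}S^+_{\nu'}$ and $\overline{S^-_\nu}=\bigcup_{\nu'\ge\nu}S^-_{\nu'}$. The reduced intersection $S^+_\nu\cap S^-_{\nu'}$ is empty unless $\nu'\le\nu$, and is of finite type and of dimension at most $\langle\rho,\nu-\nu'\rangle$.
- **(G2)** We have $s^\pm\le\gamma$ on $\overline{\mathcal Gr^\gamma}$. The set $S^+_\gamma\cap\overline{\mathcal Gr^\gamma}=JN^+x^\gamma$ is open in $\mathcal Gr^\gamma$, and $S^+_{w_0\gamma}\cap\overline{\mathcal Gr^\gamma}$ is a point.
- **(G3)** If $P^\pm$ are the opposite parabolics of a cocharacter, with Levi $M$, then $\mathcal Gr_{P^+},\mathcal Gr_{P^-},\mathcal Gr_M$ are its attractor, repeller and fixed locus. Their components are locally closed in $\mathcal Gr$. The components of $\mathcal Gr_{P^+}$ and $\mathcal Gr_{P^-}$ over one component of $\mathcal Gr_M$ meet only along it.

A complex is *monodromic* for a torus action if it lies in the thick subcategory generated by equivariant complexes. We need Braden's theorem [Br, Ri] in the following form.

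- **(B)** Let $\mathbb G_m$ act linearly on a quasi-projective scheme $Z$. Let $Z^0$ be open and closed in the fixed locus, with attractor and repeller $Z^0\xleftarrow{q^\pm}Z^\pm\xrightarrow{i^\pm}Z$, and assume $Z^0\to Z^+\times_ZZ^-$ is bijective. For $X$ monodromic, the functor $q^-_!i^{-*}$ induces an isomorphism
$$R\mathrm{Hom}(i^+_!q^{+*}K,X)\xrightarrow{\sim}R\mathrm{Hom}(K,q^-_!i^{-*}X).$$

Indeed, Braden's theorem says that the two functors are adjoint. Their composite on $Z^0$ is the identity by base change, so the unit is invertible.

#### 1.1.3. Kernels

A *kernel* is a complex on $\mathcal Gr_{M_1}\times\mathcal Gr_{M_2}$, for standard Levi subgroups $M_1,M_2$. It is *bounded* if both differences $s^\pm(g_2)-s^\pm(g_1)$ stay in a bounded set on its support. A complex $X$ on $\mathcal Gr_{M_1}$ is *bounded* if $s^+$ stays in a bounded set on its support. For bounded objects put
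$$K*K'=p_{13!}(p_{12}^*K\otimes p_{23}^*K'),\qquad X*K=p_{2!}(p_1^*X\otimes K).$$
When the remaining variables lie in sets of finite type, the integration variable has $s^+$ bounded above and $s^-$ bounded below. By (G1) it lies in a set of finite type. So these products are defined and associative, and bounds add.

Let $\mathcal D^M$ be the category of bounded $LM$-equivariant kernels on $\mathcal Gr_M\times\mathcal Gr_M$. Restriction to $\{1\}\times\mathcal Gr_M$ is $K\mapsto\delta*K$, where $\delta$ is the skyscraper at $1$. It identifies $\mathcal D^M$ with the $JM$-equivariant complexes supported on a bounded set of orbits.

The *level* of $\nu\in\Lambda$ is $\mathrm{lev}(\nu)=\langle2\rho-2\rho_M,\nu\rangle$. It vanishes on the simple coroots of $M$ and is positive on the other simple coroots. It is locally constant on $\mathcal Gr_M$, so $K=\bigoplus K_n$. Each $K_n$ involves finitely many orbits, because $\langle2\rho,\mu\rangle\ge n$ for $M$-dominant $\mu$ of level $n$. We give $\mathcal D^M$ the perverse t-structure for which the orbit of $x^\mu$ has dimension $\langle2\rho,\mu\rangle$. This is the usual one, shifted by $n$ in level $n$.

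#### 1.1.4. The classical equivalence

For a bounded complex $X$ on $\mathcal Gr_M$ put
$$\mathsf w_\nu(X)=R\Gamma_c(S^-_\nu\cap\mathcal Gr_M,X)[-\langle2\rho,\nu\rangle],\qquad\omega(X)=\bigoplus_\nu H^0\mathsf w_\nu(X).$$
We use geometric Satake in the following form ([MV]; see also [BR, Zh, ALRR]).

- **(S1)** On $\mathcal D^M$ the functors $\mathsf w_\nu$ are t-exact and jointly conservative. The functor $\omega$, with the tensor structure given by fusion, identifies the perverse objects supported on finitely many orbits with $\mathrm{Rep}(\check M)$. Its grading is the grading by weights.
- **(S2)** The standard sheaf of the orbit of $x^\gamma$ corresponds to the Weyl module $\Delta(\gamma)$.
- **(S3)** Pull-push with compact supports along $\mathcal Gr\leftarrow\mathcal Gr_{P^-}\to\mathcal Gr_M$ commutes with $\omega$ by base change. This identifies it with restriction from $\check G$ to $\check M$.

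We use the same letter for a representation and its sheaf. The commutativity constraint plays no role below.

### 1.2. Sheaves on a layer

Fix a dominant $\lambda$, and write $P=MU$ and $P^-=MU^-$ for its two parabolics. Put
$$C_\lambda=LJG\,y^\lambda LJG,\qquad\mathcal H_\lambda=G^{(2)}\backslash C_\lambda/G^{(2)},\qquad Q=P^-\times_MP.$$

**Proposition 1.2.** *The map $(g_1,g_2)\mapsto g_1^{-1}y^\lambda g_2$ induces an equivalence $D(\mathcal H_\lambda)\simeq D(LQ\backslash\mathcal Gr^2)$. The latter is a full subcategory of $D(LM\backslash\mathcal Gr^2)$.*

*Proof.* Since $LJG/G^{(2)}=\mathcal Gr$, we have $\mathcal H_\lambda=\Gamma_\lambda\backslash\mathcal Gr^2$, where
$$\Gamma_\lambda=\{(h_1,h_2)\in LJG^2: h_1y^\lambda=y^\lambda h_2\}.$$
In a faithful representation diagonalizing $\lambda$, the equation reads $(h_1)_{ij}=y^{\lambda_i-\lambda_j}(h_2)_{ij}$. Hence $h_1\in P^-$ and $h_2\in P$ modulo $y$. Both therefore lie in the open cell $U^-MU$. Uniqueness of the factorization shows that $\Gamma_\lambda(R)$ consists exactly of the pairs
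$$\big(u^-m\,(y^\lambda uy^{-\lambda}),\ (y^{-\lambda}u^-y^\lambda)\,mu\big),\qquad(u^-,m,u)\in(U^-\times M\times U)\big(R(\!(x)\!)[\![y]\!]\big).\tag{1.1}$$
So reduction modulo $y$ maps $\Gamma_\lambda$ onto $LQ$. The kernel acts trivially on $\mathcal Gr^2$, and it is contracted by rescaling $y$ in $(u^-,m,u)$. Lemma 1.1 gives the equivalence. It also gives the last assertion, since $LQ/LM=LU^-\times LU$ is contractible. ∎

For a point $(g_1,g_2)$ write $g_1\in LU^-m_1$ and $g_2\in LUm_2$, with $m_i\in\mathcal Gr_M$. Its $LQ$-orbit is determined by the relative position of $(m_1,m_2)$, an $M$-dominant coweight $\mu$. This orbit contains $(1,x^\mu)$, which corresponds to $y^\lambda x^\mu$.

**Definition 1.3.** Let $\mathcal D_\lambda\subset D(\mathcal H_\lambda)$ consist of the complexes whose stalk at $y^\lambda x^\mu$ vanishes outside a bounded set of $M$-dominant $\mu$. Let $\mathcal D_\lambda^{\le0}$ consist of those for which this stalk lies in degrees $\le-\langle2\rho,\mu\rangle$.

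Let $\sigma^+$ be the kernel on $\mathcal Gr_M\times\mathcal Gr$ given by the constant sheaf on $\mathcal Gr_P$. Let $\sigma^-$ be the kernel on $\mathcal Gr\times\mathcal Gr_M$ given by the constant sheaf on $\mathcal Gr_{P^-}$. By (G1), the differences $s^\pm(g_2)-s^\pm(g_1)$ are $\le0$ on the supports of both, because $m$ lies in the closure of the $T$-orbit of any point of $LUm$ or $LU^-m$. For $K\in\mathcal D^M$ put
$$\mathsf LK=\sigma^-*K*\sigma^+.$$
This is pull-push along $\mathcal Gr_M^2\leftarrow\mathcal Gr_{P^-}\times\mathcal Gr_P\to\mathcal Gr^2$. It belongs to $\mathcal D_\lambda$, and its stalk at $(g_1,g_2)$ is the stalk of $K$ at $(m_1,m_2)$.

**Lemma 1.4.** *(a) On the orbit $\mu$ we have $s^\pm(g_2)-s^\pm(g_1)\le\mu$. Thus $\mathcal D_\lambda$ is the category of bounded $LQ$-equivariant kernels.*

*(b) The union of the orbits of level $\ge n$ is open. For $F\in\mathcal D_\lambda$, let $F_{\ge n}$ be the extension by zero of the restriction of $F$ to it. Then $F=\operatorname{colim}F_{\ge n}$, we have $F_{\ge n}=0$ for $n\gg0$, and the cone of $F_{\ge n+1}\to F_{\ge n}$ is $\mathsf LK_n$ for some $K_n\in\mathcal D^M$ of level $n$. If $F\in\mathcal D^{\le0}_\lambda$, then $K_n\in\mathcal D^{M,\le0}$.*

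*Proof.* Part (a) follows from the bounds for $\sigma^\pm$ and from (G2) for $M$.

The level of $(g_1,g_2)$ is $\mathrm{lev}(s^+(g_2))-\mathrm{lev}(s^-(g_1))$. By (G1) it can only drop under specialization. If it does not drop, the components of $m_1$ and $m_2$ do not change. By (G3), the locus of level $n$ is therefore the level $n$ part of $\mathcal Gr_{P^-}\times\mathcal Gr_P$, up to nilpotents. Finally, $LQ\backslash(\mathcal Gr_{P^-}\times\mathcal Gr_P)=JP^-\backslash LM/JP$ carries the same sheaves as $JM\backslash LM/JM$, by Lemma 1.1. ∎

### 1.3. Convolution

Let $\mathcal H_{\lambda,\lambda'}$ be the quotient of $\{(g,g')\in C_\lambda\times C_{\lambda'}:gg'\in C_{\lambda+\lambda'}\}$ by the left, middle and right actions of $G^{(2)}$. It has projections $p,p'$ to $\mathcal H_\lambda,\mathcal H_{\lambda'}$ and a multiplication map $m$ to $\mathcal H_{\lambda+\lambda'}$. Put $F*F'=m_!(p^*F\otimes p'^*F')$.

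**Proposition 1.5.** *This formula makes the homotopy category of $\bigoplus_\lambda\mathcal D_\lambda$ monoidal. On the underlying $LT$-equivariant kernels it is the product of §1.1.3.*

*Proof.* If $(h_1,h_3)\in\Gamma_{\lambda+\lambda'}$, then $h_2=y^{-\lambda}h_1y^\lambda$ lies in $LJG$, by (1.1).

Consider the ordinary convolution map $\mathcal Gr^\lambda\tilde\times\mathcal Gr^{\lambda'}\to\overline{\mathcal Gr^{\lambda+\lambda'}}$ in the variable $y$. Its source is smooth and it is bijective over the open orbit. The computation just made gives it an equivariant section there, so it is an isomorphism over that orbit. Taking $R(\!(x)\!)$-points, we see that every pair $(g,g')$ as above has the form $(g_1^{-1}y^\lambda g_2,\,g_2^{-1}y^{\lambda'}g_3)$ with $g_i\in LJG(R)$.

The stabilizer of $(y^\lambda,y^{\lambda'})$ consists of the triples $(h_1,h_2,h_3)$. Hence $\mathcal H_{\lambda,\lambda'}=\Gamma_{\lambda+\lambda'}\backslash\mathcal Gr^3$, and $p,p',m$ are induced by $p_{12},p_{23},p_{13}$. The product is defined by Lemma 1.4(a). The same description holds with more factors, so base change gives the associativity constraint. ∎

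## 2. The perverse t-structure

### 2.1. The action of kernels on weight functors

Let $\mathcal E_M$ be the category of bounded complexes on $\mathcal Gr_M$ that are $T$-monodromic on each closed $T$-stable subscheme of finite type. Bounded $LT$-equivariant kernels give functors between these categories. They commute with the translations
$$X\langle\nu\rangle=(x^\nu)_*X[\langle2\rho,\nu\rangle].$$
Call $X$ *connective* if every $\mathsf w_\nu(X)$ lies in degrees $\le0$.

Let $\Pi=\Pi_M$ be the constant sheaf on $S^+_0\cap\mathcal Gr_M$, extended by zero. It is connective by (G1). We have $X=\lim X_Z$ over closed $T$-stable $Z$ of finite type, and $\mathsf w_\nu(X)=\mathsf w_\nu(X_Z)$ for large $Z$. So (B) gives
$$\mathrm{Hom}(\Pi\langle\nu\rangle,X)=\omega(X)_\nu\qquad(X\in\mathcal E_M).\tag{2.1}$$
Let $\mathcal A_M$ be the graded algebra spanned by the homogeneous natural endomorphisms of $\omega$ on $\mathcal E_M$ that commute with translations. By (2.1) and Yoneda's lemma, $\omega(\Pi)$ is free of rank one over $\mathcal A_M$.

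Call a bounded $LT$-equivariant kernel $K$ *admissible* if there is a bounded set $\Sigma$ with the following property. For all $X$ and $\nu$, the complex $\mathsf w_\nu(X*K)$ is a finite iterated extension of complexes $\mathsf w_{\nu-\beta}(X)[i]$ with $\beta\in\Sigma$ and $i\ge0$. Admissible kernels are closed under products and preserve connectivity.

**Lemma 2.1.** *The kernels $\sigma^\pm$, the objects of $\mathcal D^{M,\le0}$ and the objects of $\mathcal D^{\le0}_\lambda$ are admissible.*

*Proof.* Base change gives $\mathsf w_\nu(X*\sigma^-)=\mathsf w_\nu(X)$.

Let $K$ be $\sigma^+$ or an object of $\mathcal D^{M,\le0}$. The complex $p_{1!}(K_{\mathcal Gr_M\times S_\nu^-})$ is equivariant for $L(N^-\cap M)$. It is therefore constant on each $S^-_{\nu'}\cap\mathcal Gr_M$, on which a subgroup acts simply transitively. Stratifying by these orbits, we find that $\mathsf w_\nu(X*K)$ is a finite extension of the complexes
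$$\mathsf w_{\nu'}(X)\otimes\mathsf w_{\nu-\nu'}(\delta*K).$$
Now $\delta*K$ is connective. For $\sigma^+$ it is the constant sheaf on $LU\cdot1\subset S_0^+$, and (G1) applies. In the other case (S1) applies.

For $F\in\mathcal D^{\le0}_\lambda$, the complex $\mathsf w_\nu(X*F)$ is computed on a subset of $\mathcal Gr^2$ of finite type. There $F$ is a finite extension of the kernels $\sigma^-*K_n*\sigma^+$ of Lemma 1.4. These are admissible with a common $\Sigma$. ∎

For $K$ admissible, $\omega(\Pi*K)$ is a graded $(\mathcal A_{M_2},\mathcal A_{M_1})$-bimodule. The right action comes from the maps $\Pi\langle\nu\rangle\to\Pi$. Put
$$\Psi_K=\omega(\Pi*K)\otimes_{\mathcal A_{M_1}}(-).$$

**Lemma 2.2.** *For connective $X$, the natural map $\Psi_K(\omega X)\to\omega(X*K)$ is bijective. Consequently $\Psi_{K*K'}\simeq\Psi_{K'}\circ\Psi_K$, compatibly with associativity.*

*Proof.* The map is defined by (2.1). It is bijective for $X_0=\bigoplus_\nu\Pi\langle\nu\rangle\otimes\omega(X)_\nu$, since finitely many summands contribute to each weight. The tautological map $X_0\to X$ is surjective on $\omega$, so its fibre $X_1$ is connective. Both functors turn $X_1\to X_0\to X$ into a right exact sequence. Hence the map is surjective for every connective object, in particular for $X_1$. It is then bijective for $X$. For the last assertion, apply this to $\Pi*K$ and the kernel $K'$. ∎

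### 2.2. Construction of the t-structure

Define $\mathsf R:\mathcal D_\lambda\to\mathcal D^M$ by $\mathsf RF=\sigma^+*F*\sigma^-$. Its stalk at $(m_1,m_2)$ is
$$R\Gamma_c(LUm_1\times LU^-m_2,F).$$
Suppose $(m_1,m_2)$ has level $n$. By (G1) and (G3), every other point of $LUm_1\times LU^-m_2$ has level $>n$. So $(\mathsf RF)_n$ depends only on $F_{\ge n}$, and $(\mathsf{RL}K)_n=K$ for $K$ of level $n$. Looking at the top level of $F$ shows that $\mathsf R$ is conservative.

**Proposition 2.3.** *The functor $\mathsf L$ is left adjoint to $\mathsf R$. For $K$ of level $n$, the unit is the inclusion of $(\mathsf{RL}K)_n=K$.*

*Proof.* We may assume $K$ has level $n$. We must show that $\mathsf R$ induces an isomorphism
$$R\mathrm{Hom}(\mathsf LK,F)\to R\mathrm{Hom}(K,(\mathsf RF)_n).$$
By Proposition 1.2, both sides can be computed $LM$-equivariantly. They are then limits of the corresponding non-equivariant Hom complexes on $S\times\mathcal Gr^2$ and $S\times\mathcal Gr_M^2$, for test schemes $S$. So it is enough to treat these.

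Write $F=\lim F_Z$, with $Z\subset\mathcal Gr^2$ closed, $T^2$-stable and of finite type. Then $\mathsf RF=\lim\mathsf R(F_Z)$, since $\mathsf R$ integrates over sets of finite type. Hence we may replace $F$ by $F_Z$.

Let $\mathbb G_m$ act on $\mathcal Gr^2$ by $(-\lambda,\lambda)$. The attractor is $\mathcal Gr_{P^-}\times\mathcal Gr_P$, the repeller is $\mathcal Gr_P\times\mathcal Gr_{P^-}$, and the fixed locus is $\mathcal Gr^2_M$. All objects in the image of $\mathsf L$ are equivariant, so $F_Z$ is monodromic by Lemma 1.4. Now apply (B) on $S\times Z$ to the level $n$ part of the fixed locus. ∎

**Theorem 2.4.** *The category $\mathcal D_\lambda^{\le0}$ is the nonpositive part of a t-structure on $\mathcal D_\lambda$. The functor $\mathsf R$ is t-exact, and convolution is right t-exact.*

*Proof.* Put $\mathcal D_\lambda^{\ge1}=\{F:\mathsf RF\in\mathcal D^{M,\ge1}\}$. Let $F\in\mathcal D_\lambda^{\le0}$ and $F'\in\mathcal D_\lambda^{\ge1}$. By Lemma 1.4 and Proposition 2.3, $R\mathrm{Hom}(F,F')$ is a limit of extensions of the complexes $R\mathrm{Hom}(K_n,\mathsf RF')$. So it lies in degrees $\ge1$.

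To truncate an arbitrary $F$, start from $F^n=F$ for $n\gg0$, and define inductively
$$F^{n-1}=\mathrm{cone}\big(\mathsf L\,\tau_{\le0}(\mathsf RF^n)_n\to F^n\big).$$
This step changes nothing in levels $>n$, and $(\mathsf RF^{n-1})_n=\tau_{\ge1}(\mathsf RF^n)_n$. A downward closed bounded set containing the orbits in the support of $F$ also contains those of every $F^n$, because $\sigma^\pm$ are bounded by $\{\nu\le0\}$. The sequence stabilizes on each test scheme. Its colimit $F''$ lies in $\mathcal D_\lambda^{\ge1}$, and the fibre of $F\to F''$ lies in $\mathcal D_\lambda^{\le0}$. So we have a t-structure.

If $F\in\mathcal D_\lambda^{\le0}$, then $\delta*\sigma^+*F*\sigma^-$ is connective by Lemma 2.1. Hence $\mathsf RF\in\mathcal D^{M,\le0}$ by (S1), and $\mathsf R$ is t-exact. For two nonpositive objects $F,F'$ the kernel $F*F'$ is admissible, so the same argument shows that $\mathsf R(F*F')$ is nonpositive. As $\mathsf R$ is t-exact and conservative, $F*F'$ is nonpositive. ∎

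We let $\mathrm{Sat}_\lambda$ be the heart, and put $\mathsf L^0={}^pH^0\mathsf L$. By right t-exactness, $F\star F'={}^pH^0(F*F')$ makes $\mathrm{Sat}^{(2)}_G$ monoidal. The long exact sequence shows that $F\mapsto\Psi_F$ is right exact on $\mathrm{Sat}_\lambda$, and that $\Psi_F=\Psi_{{}^pH^0F}$ for $F\in\mathcal D_\lambda^{\le0}$. Lemma 2.2 therefore gives associative isomorphisms
$$\Psi_{F\star F'}\simeq\Psi_{F'}\circ\Psi_F.\tag{2.2}$$

## 3. The dual side

### 3.1. Preliminaries

Let $\check B=\check T\check N$ be the negative Borel subgroup of $\check G$. We use the distribution algebras
$$A=\mathrm{Dist}(\check N),\qquad A_M=\mathrm{Dist}(\check N\cap\check M),\qquad A_U=\mathrm{Dist}(\check U).$$
They are the graded duals of the coordinate rings.

Let $H$ be one of $\check M,\check P,\check B,\check G_\lambda$. An object of $\widehat{\mathrm{Rep}}(H)$ is a rational module over the Levi factor, with a bounded set of weights and finite dimensional weight spaces, together with a compatible action of the distribution algebra of the unipotent radical. The objects of finite length form $\mathrm{Rep}(H)$. Every object is, weight by weight, the limit of its finite dimensional quotients. So restriction, tensor products and coinvariants extend to these categories. By (S1), the heart of $\mathcal D^M$ is $\widehat{\mathrm{Rep}}(\check M)$.

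The product $\star$ of the Introduction is associative. Indeed, both triple products are the coinvariants of $V\otimes V'\otimes V''$ under the kernel of $\check G_\lambda\times_{\check G}\check G_{\lambda'}\times_{\check G}\check G_{\lambda''}\to\check G_{\lambda+\lambda'+\lambda''}$.

We use three facts from [Ja], for $\check G$ and its Levi subgroups. Let $v^+$ and $v^-$ be highest and lowest weight vectors of $\Delta(\gamma)$.

- **(R1)** A $\check B$-linear map between $\check G$-modules is $\check G$-linear.
- **(R2)** Every $\check N$-invariant weight vector of a $\check G$-module is the image of $v^-$ under a map from a Weyl module.
- **(R3)** The map $A_{-\beta}\to\Delta(\gamma)_{\gamma-\beta}$, $a\mapsto av^+$, is surjective. For fixed $\beta$ it is bijective when $\gamma$ is far from the walls.

**Lemma 3.1.** *Let $\theta$ be a natural endomorphism of the forgetful functor on $\mathrm{Rep}(\check G)$, viewed as a linear form on $E[\check G]$. Suppose $\theta(v^-\otimes v)=v^-\otimes\theta(v)$ for all Weyl modules and all $v$. Then $\theta$ factors through $E[\check N]$.*

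*Proof.* The hypothesis gives $\theta(ff')=f(1)\theta(f')$ whenever $f$ is a matrix coefficient of some $v^-$. By (R2) these $f$ span $E[\check G/\check N]$. As $\check G/\check N$ is quasi-affine, the functions $f-f(1)$ generate the ideal of $\check N$. ∎

Let $\mathcal B$ be the category of graded $A$-bimodules with a bounded set of weights and finite dimensional weight spaces. We view its objects as endofunctors of $\widehat{\mathrm{Rep}}(\check B)$, and multiply them by reversed composition.

**Lemma 3.2.** *Let $\Psi,\Psi'\in\mathcal B$. Suppose given $\check B$-maps $t_V:\Psi(V)\to\Psi'(V)$, for $V\in\mathrm{Rep}(\check G)$, which are natural for homogeneous $A$-linear maps of every degree. Then they come from a unique morphism $\Psi\to\Psi'$.*

*Proof.* Fix a regular dominant $\gamma$, and shift the grading of $\Delta(n\gamma)$ to write it as $A/I_n$. By (R3), any given weight space of $I_n$ vanishes for large $n$. So every homogeneous map $A\to V$ factors through $A/I_n$ for large $n$. Also $\Psi(A)\to\Psi(A/I_n)$ is bijective in any given weight for large $n$, and likewise for $\Psi'$.

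The maps $t_{A/I_n}$ thus define a left $A$-linear map $f:\Psi(A)\to\Psi'(A)$. Naturality gives $t_V(\xi\otimes v)=f(\xi)\otimes v$, and this identity determines $f$. Applying it to $\xi a\otimes1=\xi\otimes a$ in $\Psi(A/I_n)$ shows that $f$ is right $A$-linear. ∎

### 3.2. Representations of $\check G_\lambda$ as functors

For $V\in\widehat{\mathrm{Rep}}(\check G_\lambda)$ and $Y\in\widehat{\mathrm{Rep}}(\check B)$, let $\check G_\lambda\cap\check B^2$ act on $Y\otimes V$, through the first projection on $Y$. The second projection maps this group onto $\check B$, with kernel $\check U\times1$. Hence
$$\Theta_V(Y)=(Y\otimes V)_{\check U\times1}$$
defines an object of $\mathcal B$, right exact in $V$. Both $\Theta_{V'}\Theta_V(Y)$ and $\Theta_{V\star V'}(Y)$ are the coinvariants of $Y\otimes V\otimes V'$ under the triples $(p_1,p_2,1)\in\check G_\lambda\times_{\check G}\check G_{\lambda'}$. So $\Theta$ is monoidal.

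View $A_U=A\otimes_{A_M}E$ as a $\check P$-module, with $\check M$ acting by conjugation. The map $v\mapsto[1\otimes v]$ is an isomorphism
$$V\simeq\Theta_V(A_U),\tag{3.1}$$
equivariant for $\check M\ltimes(1\times\check U)\simeq\check P$.

**Proposition 3.3.** *The functor $\Theta:\widehat{\mathrm{Rep}}(\check G_\lambda)\to\mathcal B$ is fully faithful.*

*Proof.* It is faithful by (3.1). Let $t:\Theta_V\to\Theta_{V'}$. If $Y$ is a $\check P$-module, then so are $\Theta_V(Y)$ and $\Theta_{V'}(Y)$, and $t_Y$ is $\check P$-linear by (R1). In particular $f=t_{A_U}:V\to V'$ commutes with $\check M\ltimes(1\times\check U)$.

For $W\in\mathrm{Rep}(\check M)$, inflated to $\check P$, we have $\Theta_V(W\otimes A_U)=W\otimes V$. We claim that $t_{W\otimes A_U}=1\otimes f$. For $v\in V$ and $\xi$ in the graded dual of $V'$, the formula
$$\theta_{v,\xi}(w)=(1\otimes\xi)\,t_{W\otimes A_U}(w\otimes v)$$
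defines a linear form on $E[\check M]$. The map $v^-\otimes(-)$ is homogeneous and $A$-linear, so $t$ commutes with it. By Lemma 3.1 for $\check M$, every $\theta_{v,\xi}$ kills the ideal of $\check N\cap\check M$.

Since $t$ is $\check M$-linear, conjugation by the longest Weyl element of $\check M$ permutes these forms. So they also kill the ideal of the opposite unipotent subgroup. The two ideals add up to the ideal of the identity. Hence $\theta_{v,\xi}$ is a scalar, which proves the claim.

Now let $Y$ be any $\check P$-module, and let $W$ be its underlying $\check M$-module, a sum of finite dimensional ones. Naturality for the action map $W\otimes A_U\to Y$ gives
$$t_Y[z\otimes v]=[z\otimes f(v)].$$
For $Y=A_U$ we have $[a\otimes v]=[1\otimes\bar av]$, where $\bar a$ is the antipode of $a$, acting through $\check U\times1$. So $f$ also commutes with $\check U\times1$, and is $\check G_\lambda$-linear. Finally $t$ and $\Theta_f$ agree on $\check G$-modules, so they are equal by Lemma 3.2. ∎

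We have $\check G_\lambda=(\check U\times1)\rtimes\check P$, with $\check P$ embedded diagonally. Restriction to $\check P$ has an exact faithful left adjoint $\mathrm{Ind}(Y')=A_U\otimes Y'$, and the definitions give
$$\Theta_{\mathrm{Ind}\,Y'}(Y)=Y\otimes Y'.\tag{3.2}$$
Restriction to $\check M$ has the left adjoint $\mathrm{Fr}(W)=\mathrm{Ind}(A\otimes_{A_M}W)$. By (3.2) and the tensor identity,
$$\Theta_{\mathrm{Fr}\,W}(Y)\simeq A\otimes_{A_M}(Y\otimes W).\tag{3.3}$$

## 4. Comparison of the two sides

### 4.1. The algebra of the weight functors

Let $\Delta(\gamma)$ be a standard sheaf on $\mathcal Gr_M$, with lowest weight $\nu$. By (2.1), the vector $v^-$ is a map $\Pi\langle\nu\rangle\to\Delta(\gamma)$. By (G2) it factors through a map $\kappa:\delta\langle\nu\rangle\to\Delta(\gamma)$.

**Lemma 4.1.** *For $V\in\mathrm{Rep}(\check M)$, the morphism $\kappa*V:V\langle\nu\rangle\to\Delta(\gamma)*V$ induces the map $v\mapsto v^-\otimes v$ on $\omega$.*

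*Proof.* Consider the Beilinson–Drinfeld Grassmannian over $\mathbb A^1$ of bundles trivialized away from $0$ and a moving point $a$. For $X$ with support of finite type, let $X\circledast V$ be the direct image of the twisted product in which one first modifies at $0$ and then at $a$. It is functorial in $X$ and needs no equivariance of $X$. Its fibre is $X*V$ at $a=0$, and $X\boxtimes V$ elsewhere.

Apply $\omega$ along the fibres, using the relative semi-infinite orbits. We get a graded sheaf on $\mathbb A^1$, with stalk $\omega(X*V)$ at $0$, which is constant with value $\omega X\otimes\omega V$ on $\mathbb G_m$. When it is constant on all of $\mathbb A^1$, we obtain an isomorphism $c_X:\omega(X*V)\simeq\omega X\otimes\omega V$, natural in such $X$. This is the case for $X\in\mathrm{Rep}(\check M)$, and then $c_X$ is the tensor structure of (S1) [MV, §6].

The family for $\delta\langle\nu\rangle$ is the shifted translate of the family for $\delta$ by the global loop $x^\nu$. So its sheaf is also constant. For $a\ne0$ this loop translates the first factor of $\mathcal Gr_M^2$, and acts on the second through the connected group $T(k[\![x-a]\!])$. That group acts trivially on $\omega V$. Hence $c_{\delta\langle\nu\rangle}$ is the translation isomorphism. The lemma now follows from the naturality of $c$ for $\kappa$. ∎

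**Proposition 4.2.** *The action of $\mathcal A_M$ on $\omega(V)$, for $V\in\mathrm{Rep}(\check M)$, gives an isomorphism of algebras $\mathcal A_M\simeq A_M$.*

*Proof.* We may take $M=G$. The map $\omega(\kappa*V)$ is $\mathcal A_G$-linear. By Lemmas 4.1 and 3.1, the action comes from a homomorphism $\mathcal A_G\to A$. By (R3), it suffices to show that the map $\Pi\langle\gamma\rangle\to\Delta(\gamma)$ given by $v^+$ is bijective on $\omega_{\gamma-\beta}$, for $\gamma$ far from the walls. Up to a shift, this map is the composite
$$E_{S^+_\gamma}\to E_{S^+_\gamma\cap\mathcal Gr^\gamma}\to E_{\mathcal Gr^\gamma}\to\Delta(\gamma)[-\langle2\rho,\gamma\rangle].$$
We must apply $H_c^{2d}(S^-_{\gamma-\beta},-)$, where $d=\langle\rho,\beta\rangle$.

The set $S_0^+\cap S^-_{-\beta}$ is of finite type, so it lies in $x^{-\gamma}JN^+x^\gamma$ for $\gamma$ far from the walls. Then $S^+_\gamma\cap S^-_{\gamma-\beta}\subset\mathcal Gr^\gamma$, and the first arrow gives a bijection. The second does too, because the part of $S^-_{\gamma-\beta}\cap\mathcal Gr^\gamma$ outside $S^+_\gamma$ has dimension $<d$, by (G1) and (G2). The third does by (S1) and (S2). ∎

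From now on we identify $\mathcal A_M$ with $A_M$. In particular $\Psi_F\in\mathcal B$ for $F\in\mathcal D_\lambda^{\le0}$.

**Proposition 4.3.** *(a) For $W\in\widehat{\mathrm{Rep}}(\check M)$ we have $\Psi_W\simeq(-)\otimes W$.*

*(b) The functor $\Psi_{\sigma^-}$ is restriction from $A$ to $A_M$.*

*(c) We have $\Psi_{\sigma^+}\simeq A\otimes_{A_M}(-)$.*

*Proof.* (a) By additivity over levels we may assume $W$ is finite dimensional. For $V\in\mathrm{Rep}(\check M)$, Lemma 2.2 and (S1) give $\Psi_W(V)\simeq\omega(V*W)\simeq V\otimes W$, naturally for $\check M$-maps. By Lemma 3.2 it suffices to check naturality for a homogeneous $A_M$-linear map $\phi:V\to V'$.

By (R2) applied to $\mathrm{Hom}(V,V')$, the map $\phi$ is $v^-\otimes(-)$ followed by an $\check M$-map $\Delta(\gamma)\otimes V\to V'$. By Lemma 4.1, $v^-\otimes(-)$ is $\omega(\kappa*V)$. The functor $\Psi_W$ takes it to $\omega(\kappa*V*W)$, which is again $v^-\otimes(-)$ by the same lemma. This is the required naturality.

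(b) The action of $\mathcal A_M$ on $\omega(X*\sigma^-)=\omega(X)$ is natural in $X$ and commutes with translations. So it is given by a homomorphism $\mathcal A_M\to\mathcal A_G$. By (S3) this is the inclusion $A_M\subset A$.

(c) We have $\Pi_M*\sigma^+=\Pi_G$, so the bimodule $\omega(\Pi_M*\sigma^+)$ is free of rank one over $A$. The level zero summand of $\sigma^+*\sigma^-$ is the unit kernel. By (b), its inclusion gives a map of $A_M$-bimodules $A_M\to\omega(\Pi_M*\sigma^+)$, which sends $1$ to the free generator. Hence the bimodule is $A$. ∎

### 4.2. The Satake equivalence

**Theorem 4.4.** *There are equivalences $\Phi:\mathrm{Sat}_\lambda\to\widehat{\mathrm{Rep}}(\check G_\lambda)$ with $\Psi_F\simeq\Theta_{\Phi F}$, and their sum is monoidal. The $\check M_\lambda$-module underlying $\Phi F$ is $\mathsf RF$, and $\Phi\mathsf L^0\simeq\mathrm{Fr}$.*

*Proof.* *Construction.* For $W\in\widehat{\mathrm{Rep}}(\check M)$, Lemma 2.2, Proposition 4.3 and (3.3) give
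$$\Psi_{\mathsf L^0W}\simeq\Psi_{\sigma^+}\Psi_W\Psi_{\sigma^-}\simeq\Theta_{\mathrm{Fr}\,W}.$$
The functor $\mathsf R$ is exact and faithful on $\mathrm{Sat}_\lambda$, with left adjoint $\mathsf L^0$. So every $F\in\mathrm{Sat}_\lambda$ is the cokernel of a map $\mathsf L^0W'\to\mathsf L^0W$. The essential image of $\Theta$ is closed under cokernels, since $\Theta$ is right exact and fully faithful. It therefore contains $\Psi_F$. This defines $\Phi$, and $\Phi\mathsf L^0W\simeq\mathrm{Fr}\,W$.

*The underlying module.* By Lemma 2.2, Proposition 4.3 and (3.1), there are natural isomorphisms of graded $A_M$-modules
$$\mathsf RF=\omega(\delta*\sigma^+*F*\sigma^-)\simeq\Psi_F(A_U)\simeq\Phi F.$$
By (R1), the composite is $\check M$-linear.

*Equivalence.* Both $\mathsf R$ and the forgetful functor $\widehat{\mathrm{Rep}}(\check G_\lambda)\to\widehat{\mathrm{Rep}}(\check M)$ are exact and conservative, and have left adjoints. So both are monadic by Beck's theorem. It remains to show that the map $c:\mathrm{Fr}\,W\to\Phi\mathsf L^0W$ adjoint to the unit is bijective.

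Only finitely many levels of $W$ contribute to a given weight, so we may assume $W$ has a single level $n$. By Proposition 2.3, $c$ is bijective in level $n$. Its target is isomorphic to $\mathrm{Fr}\,W$, hence generated by its level $n$ part. So $c$ is surjective. The weight spaces on the two sides have the same finite dimension, so $c$ is bijective.

*Monoidality.* For $F\in\mathrm{Sat}_\lambda$ and $F'\in\mathrm{Sat}_{\lambda'}$, formula (2.2) gives
$$\Theta_{\Phi(F\star F')}\simeq\Psi_{F'}\Psi_F\simeq\Theta_{\Phi F'}\Theta_{\Phi F}\simeq\Theta_{\Phi F\star\Phi F'}.$$
By Proposition 3.3 for $\lambda+\lambda'$, this comes from a unique isomorphism $\Phi(F\star F')\simeq\Phi F\star\Phi F'$. The unit and associativity axioms hold because $\Psi$ and $\Theta$ are monoidal and $\Theta$ is faithful. ∎

The simple $\check G_\lambda$-modules are the simple $\check M_\lambda$-modules. They are indexed by the $M_\lambda$-dominant coweights, as are the orbits in the layer. This completes the proof of Theorem A.

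### 4.3. Standard sheaves and commutativity

For $\mu$ dominant for $M=M_\lambda$, let $\Delta(\mu)$ be the Weyl module of $\check M$. Let $\mathrm{Ver}_{\lambda,\mu}=A\otimes_{A_M}\Delta(\mu)$ be the parabolic Verma module, viewed in $\widehat{\mathrm{Rep}}(\check P_\lambda)$. We multiply objects of $\bigoplus_\lambda\widehat{\mathrm{Rep}}(\check P_\lambda)$ by restricting to $\check P_{\lambda+\lambda'}=\check P_\lambda\cap\check P_{\lambda'}$ and tensoring.

**Theorem 4.5.** *The functor $\Phi^{-1}\mathrm{Ind}:\bigoplus_\lambda\widehat{\mathrm{Rep}}(\check P_\lambda)\to\mathrm{Sat}^{(2)}_G$ is exact, faithful and monoidal, and sends $\mathrm{Ver}_{\lambda,\mu}$ to $\Delta_{\lambda,\mu}$. If $E$ has characteristic zero, the product formula of Theorem B holds.*

*Proof.* The functor $\mathrm{Ind}$ is monoidal by (3.2) and Proposition 3.3. Since $\mathsf L$ is right t-exact, (S2) gives $\Delta_{\lambda,\mu}=\mathsf L^0\Delta(\mu)$. This corresponds to $\mathrm{Fr}\,\Delta(\mu)=\mathrm{Ind}\,\mathrm{Ver}_{\lambda,\mu}$.

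It remains to decompose $Y=\mathrm{Ver}_{\lambda,\mu}\otimes\mathrm{Ver}_{\lambda',\mu'}$. Put $H=\check U_{\lambda+\lambda'}\cap\check M_\lambda$, a subgroup of $\check U_{\lambda'}$. The tensor identity gives
$$Y\simeq\mathrm{Dist}(\check U_{\lambda+\lambda'})\otimes_{\mathrm{Dist}(H)}\big(\Delta(\mu)\otimes\mathrm{Ver}_{\lambda',\mu'}\big).$$
The module $\mathrm{Ver}_{\lambda',\mu'}$ is free over $\mathrm{Dist}(H)$, and so is its tensor product with $\Delta(\mu)$. Hence $Y$ is free over $\mathrm{Dist}(\check U_{\lambda+\lambda'})$. In characteristic zero its coinvariants lift $\check M_{\lambda+\lambda'}$-equivariantly. Therefore $Y\simeq\bigoplus_\nu\mathrm{Ver}_{\lambda+\lambda',\nu}^{\oplus c_\nu}$ for some integers $c_\nu$.

By Weyl's character formula, $e^{-n\lambda}\operatorname{ch}V_{n\lambda+\mu}$ converges coefficientwise to $\operatorname{ch}\mathrm{Ver}_{\lambda,\mu}$. Fix $\nu$ and take $n$ large. For $\nu'$ in the finite interval $[\nu,\mu+\mu']$, the weight $n(\lambda+\lambda')+\nu'$ is dominant exactly when $\nu'$ is dominant for $M_{\lambda+\lambda'}$. So $c_\nu$ and the tensor product multiplicity in Theorem B solve the same unitriangular system of equations on this interval. They are therefore equal. ∎

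**Corollary 4.6.** *The category $(\mathrm{Sat}_G^{(2)},\star)$ admits a braiding if and only if $G$ is a torus. The same holds for its subcategory of objects of finite length.*

*Proof.* For a torus the category is $\mathrm{Rep}(\check T\times\check T)$. Otherwise take $\lambda$ regular, so that $\check G_\lambda=\check B\times_{\check T}\check B$. Let $V$ be an indecomposable two dimensional $\check B$-module, pulled back by the first projection, and let $\mathbf 1$ be the trivial $\check G_\lambda$-module. Then $V\star\mathbf 1$ has dimension two, while $\mathbf 1\star V=V_{\check N}$ has dimension one. ∎
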